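\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\EI}{{\rm EI}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}

\title{\bf The Relations among E-polylogarithms at Arbitrary Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The E-polylogarithms of Remiddi and Tancredi are integrals of multiple polylogarithms against the differentials of the sunrise elliptic curve. We describe all their linear relations with polylogarithmic coefficients, at every weight. Among the $4^n$ integrals of the third kind of weight $n\ge2$ over the physical region, exactly two combinations reduce to lower weight, and we give them explicitly. For the integrals of the first kind, the number of reductions lies between $3^n-2.71^n$ and $\frac73\,3^n$. All the remaining integrals of the third kind, and all but $O(3^n)$ of those of the first kind, are algebraically independent.
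\end{abstract}

\section{Introduction}

Multiple polylogarithms \cite{Gon,RV} owe much of their usefulness in the calculation of Feynman graphs to the control one has over their relations. The massive two-loop sunrise graph lies outside this class \cite{Sabry,LR}. To treat its imaginary part, Remiddi and Tancredi \cite{RT} introduced the {\it E-polylogarithms}
\be
\int_{b_\mu}^{b_{\mu+1}}\frac{db\;b^r}{\sqrt{R_4}}\;g(b)\,,\qquad R_4=\prod_{\mu=1}^4(b-b_\mu)\,,\qquad r\ge0\,. \label{def}
\ee
We set the mass to one, so that the roots are $b_1=0$, $b_2=4$, $b_3=(W-1)^2$, $b_4=(W+1)^2$, with $W^2=u>9$. The function $g$ belongs to the $4^n$-dimensional complex space $\cG_n$ spanned by the polylogarithms $G(b_{\mu_1},\dots,b_{\mu_n};b+i0)$, and $n$ is the weight. Over the physical region the basic integrals are those of the first and of the third kind,
\be
\EI_0[g]=\int_{b_2}^{b_3}\frac{db}{\sqrt{R_4}}\,g(b)\,,\qquad
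\EI_1[g]=\int_{b_2}^{b_3}\frac{db}{\sqrt{R_4}}\Big(b-\frac{u+3}{3}\Big)g(b)\,.
\ee
At weight zero, $\EI_0[1]=I_0(u)$ is a complete elliptic integral and $\EI_1[1]=0$ \cite{Sabry}.

It was shown in \cite{RT} that a differential operator lowers the weight, and that all four integrals $\EI_0$ of weight one are combinations of logarithms and complete elliptic integrals. An example is
\be
\EI_0[\ln b]=\tfrac23\ln(u-1)\,I_0(u)\,. \label{RTid}
\ee
At weight two, six products of logarithms were examined, and each left an integral which could not be removed.

Identities like \eqref{RTid} were later interpreted in terms of elliptic multiple polylogarithms \cite{BDDT}. Broedel, Duhr, Dulat, Penante and Tancredi then showed that every function \eqref{def} can be written in terms of iterated Eisenstein integrals for $\Gamma(6)$ \cite{Symbol,LL}. Together with the independence of iterated integrals of modular forms \cite{Matthes,BDM}, this allows one to test any given identity. For products of logarithms one can also use the canonical differential equations of Euler integrals \cite{Henn,AW,DPS} and their bilinear relations \cite{DPSS}. To our knowledge, these methods have not produced a classification or a count of the identities at general weight.

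That is the aim of this paper. Let $\cK$ be the field generated over $\C(W)$ by all the polylogarithms $G(c_1,\dots,c_r;W)$ with $c_i\in\C$. Let $\cE_n$ be the $\cK$-linear span of all the integrals \eqref{def} of weight at most $n$, on all three intervals. We call an integral of weight $n\ge1$ {\it reducible} if it lies in $\cE_{n-1}$. We write
\be
\ell_\mu=G(b_\mu;b)\,,\qquad \lambda=\ell_2+\ell_3+\ell_4\,,
\ee
so that $\ell_1=\ln b$, and $\lambda$ is $\ln(R_4/b)$ up to a term independent of $b$. We prove the following.

\begin{itemize}
\item[(A)] After a triangular change of basis, the $\cK$-linear relations among all the functions \eqref{def} are exactly the linear forms which vanish on an explicit algebra of $3\times3$ matrices, Eq.~\eqref{alg}.

\item[(B)] For $g\in\cG_n$, the integral $\EI_1[g]$ is reducible if and only if $g$ is a linear combination of
\be
\lambda^n\qquad\mbox{and}\qquad 2(\lambda+\ell_1)^n+(\lambda-2\ell_1)^n\,. \label{two}
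\ee
These two functions are independent for $n\ge2$.

\item[(C)] Let $r_n$ be the dimension of the space of $g\in\cG_n$ for which $\EI_0[g]$ is reducible. Then $r_1=4$, $r_2=10$, $r_3=40$, and for every $n$
\be
3^n-2.71^n\;\le\;r_n\;\le\;\tfrac73\,3^n\,. \label{bounds}
\ee

\item[(D)] At every weight $n\ge2$ there are $4^n-2$ integrals $\EI_1[g]$ and at least $4^n-\frac73 3^n$ integrals $\EI_0[g]$ which together are algebraically independent over the field generated by $\cE_{n-1}$.
\end{itemize}

The value $r_1=4$ is the weight-one result of \cite{RT}. By (C), it has exponentially many successors, which nevertheless form an exponentially small fraction of all the integrals.

We collect all the E-polylogarithms in one series in non-commuting variables. The first step in deriving its differential equation is the middle convolution of the Knizhnik--Zamolodchikov equation \cite{DR,Har}. The equation itself is a non-commutative version of the canonical form of \cite{Henn,AW}; see also \cite{Claasen} for canonical equations viewed as representations of Lie algebras. Most of our work lies in computing the algebra generated by its coefficients.

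Section~\ref{sec:de} contains the differential equations, and Section~\ref{sec:lin} the proof of (A). The integrals of the third and of the first kind are treated in Sections~\ref{sec:third} and~\ref{sec:first}, and algebraic independence in Section~\ref{sec:alg}. Section~\ref{sec:conc} lists what remains open. Three auxiliary calculations are given in the Appendices.

\section{The differential equations at all weights}\label{sec:de}

Throughout, $\mu,\nu$ run from $1$ to $4$, and $(j,k,l)$ is a permutation of $(2,3,4)$. Let $A=\bigoplus A_n$ be the algebra of polynomials in four non-commuting letters $x_\mu$, graded by the degree. Series are understood degree by degree. We put
\be
L=\sum G(b_{\mu_1},\dots,b_{\mu_n};b)\,x_{\mu_1}\cdots x_{\mu_n}\,,\qquad S=\sum_\mu x_\mu\,,\qquad \beta_j=x_k+x_l\,,
\ee
and identify $\cG_n$ with the dual of $A_n$ through $\langle g,L\rangle=g$.

Let $D_{\mu\nu}$ be the derivation of $A$ with $x_\mu\mapsto[x_\mu,x_\nu]$ and $x_\nu\mapsto[x_\nu,x_\mu]$, which kills the other two letters. Goncharov's formula for the total differential \cite{Gon} reads
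\be
dL=\Big[\sum_\mu x_\mu\,d\ln(b-b_\mu)+\sum_{\mu<\nu}t_{\mu\nu}\,d\ln(b_\mu-b_\nu)\Big]L\,, \label{KZ}
\ee
where $t_{kl}f=D_{kl}f$ and $t_{1j}f=D_{1j}f-fx_j$. An element $f\in A$ used as an operator acts by left multiplication, so that $[t_{\mu\nu},f]=D_{\mu\nu}f$.

Since $R_4=b\,[\,b(b-u-3)^2-4(u-1)^2]$, it is convenient to multiply $b$ and all the roots by $3/(u+3)$. This multiplies $L$ on the right by $(3/(u+3))^{x_1}$, whose coefficients lie in $\cK$. The spaces $\cE_n$ are therefore unchanged, and modulo lower weights $\EI_0$ and $\EI_1$ change at most by a rational factor. From now on
\be
R_4=b\,[\,b(b-3)^2-\kappa]\,,\qquad \kappa=\frac{108(u-1)^2}{(u+3)^3}\,,\qquad \delta=4-\kappa=\frac{4u(u-9)^2}{(u+3)^3}\,.
\ee
This is essentially the variable of Tarasov's hypergeometric form of the sunrise \cite{Tar}.

Put $\theta=\kappa\,d/d\kappa$, $\xi=b-1$ and $\zeta=1/\xi$, and denote by a subscript the value at a root. Then $\zeta_1=-1$, and the $\zeta_j$ are the solutions of $\delta\zeta^3-3\zeta+1=0$. Hence $\sum\xi_\mu=2$, $\sum\zeta_\mu=-1$ and $\sum\zeta_\mu^2=1+6/\delta$, and at all four roots
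\be
\delta(\zeta+\zeta^2)=3+2\xi-\xi^2\,,\qquad \delta(\zeta^2+\zeta^3)=3\zeta+2-\xi\,. \label{roots}
\ee
Differentiating the equation of the roots gives
\be
v_\mu\equiv\theta b_\mu=\tfrac13(\xi_\mu-1-2\zeta_\mu)\,,\qquad
\omega_{\mu\nu}\equiv\theta\ln(b_\mu-b_\nu)=\tfrac13(1+2\zeta_\mu\zeta_\nu)\,. \label{omega}
\ee
With $a_\mu=x_\mu-\frac12$ and $\Theta=\sum_{\mu<\nu}\omega_{\mu\nu}t_{\mu\nu}$, the integrand $F=L/\sqrt{R_4}$ satisfies
\be
\partial_bF=\sum_\mu\frac{a_\mu}{b-b_\mu}F\,,\qquad \theta F=\Big(\Theta-\sum_\mu\frac{v_\mu a_\mu}{b-b_\mu}\Big)F\,. \label{dF}
\ee

We integrate between any two adjacent roots. At an end point $F$ contains only half-integer powers, multiplied by logarithms. If divergent integrals are defined by their finite parts, there are thus no boundary terms, either in integrating by parts or in differentiating. We define
\be
e_0=\int F\,db\,,\quad e_1=\int\xi F\,db\,,\quad F_\mu=\int\frac{F\,db}{b-b_\mu}\,,\quad H_\mu=a_\mu F_\mu\,,\quad H[\varphi]=\sum_\mu\varphi_\mu H_\mu\,,
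\ee
and, with $c_\mu=\zeta_\mu+\zeta_\mu^2$,
\be
X=\sum\xi_\mu x_\mu\,,\quad Z=\sum\zeta_\mu x_\mu\,,\quad C=\sum c_\mu x_\mu\,,\quad T'=3\Theta+S\,,\quad T=T'-C\,.
\ee
The $b$-derivatives of $F$, $\xi F$ and $\xi^2F$ integrate to zero, so that
\be
H[1]=0\,,\qquad H[\xi]=(1-S)e_0\,,\qquad H[\xi^2]=(1-X)e_0-Se_1\,. \label{ibp}
\ee
For $r\ge2$, the derivative of $\xi^{r+1}F$ expresses $(r-1+S)\int\xi^rF\,db$ through $H[\xi^{r+1}]$ and lower moments, and $r-1+S$ is an invertible series. At the roots $\xi^3=2\xi^2+3\xi-\delta-\delta\zeta$. Hence $\cE_n$ is spanned by the coefficients of degree at most $n$ of $e_0$, $e_1$ and $H[\zeta]$.

From \eqref{dF} we have $\theta e_0=\Theta e_0-H[v]$ and $\theta e_1=\Theta e_1-\sum v_\mu a_\mu e_0-H[\xi v]$. By \eqref{omega} and \eqref{ibp} these become
\be
3\theta e_0=(T'-1)e_0+2H[\zeta]\,,\qquad 3\theta e_1=T'e_1+2Ze_0\,.
\ee
Next we add the $b$-derivative of $v_\mu F/(b-b_\mu)$ to the $\theta$-derivative of $F/(b-b_\mu)$. Partial fractions give $\theta F_\mu=\Theta F_\mu+\sum_{\nu\ne\mu}\omega_{\mu\nu}a_\nu(F_\mu-F_\nu)$. Multiplying by $a_\mu$ and commuting it with $\Theta$, we get
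\be
\theta H_\mu=\Theta H_\mu+\sum_{\nu\ne\mu}\omega_{\mu\nu}(a_\nu H_\mu-a_\mu H_\nu)\,.
\ee
As $3\theta\zeta_\mu=-\zeta_\mu+\zeta_\mu^2+2\zeta_\mu^3$, it follows that
\begin{align}
3\theta H[\zeta]&=\Big(T'-2+\frac6\delta-2C\Big)H[\zeta]+2H[\zeta^2+\zeta^3]+2Z\,H[\zeta+\zeta^2]\nonumber\\
&=\Big(T'-2+\frac{12}\delta-2C\Big)H[\zeta]+\frac2\delta\big[S-1+Z(1-2S+X)\big]e_0+\frac2\delta ZSe_1\,,
\end{align}
where the second line uses \eqref{roots} and \eqref{ibp}.

In terms of $e_2=2H[\zeta]+Ce_0$ the system takes its final form,
\begin{align}
3\theta e_0&=(T-1)\,e_0+e_2\,,\nonumber\\
3\theta e_2&=\Big(T-2+\frac{12}{\delta}\Big)e_2+\Big(Q-\frac4\delta\Big)e_0+\frac4\delta\,ZS\,e_1\,,\label{sys}\\
3\theta e_1&=T'e_1+2Z\,e_0\,.\nonumber
\end{align}
Indeed, the part of degree one in the coefficient of $e_0$ in the second line is $(1-12/\delta)C+3\theta C+(4/\delta)(S+Z)$. It vanishes, because the coefficient of $x_\mu$ in it is $(4/\delta)(1+\zeta_\mu)(\delta\zeta_\mu^3-3\zeta_\mu+1)$. The part of degree two is $Q=C^2-[T',C]+(4/\delta)Z(X-2S)$. Using $[T',C]=2\sum\zeta_\mu\zeta_\nu(c_\mu-c_\nu)x_\mu x_\nu$ and $\xi_\nu-2=\zeta_\nu(3-\delta c_\nu)$, we find
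\be
Q=\sum_{\mu,\nu}Q_{\mu\nu}x_\mu x_\nu\,,\qquad Q_{\mu\nu}=c_\mu c_\nu-2\zeta_\mu\zeta_\nu(c_\mu+c_\nu)+\frac{12}{\delta}\zeta_\mu\zeta_\nu\,.
\ee
The cubic equation for the $\zeta_j$ reduces these coefficients to
\begin{align}
Q_{11}&=\frac{12}\delta\,,& Q_{1j}&=2\zeta_j^2-\frac{6\zeta_j+2}{\delta}\,,\nonumber\\
Q_{jj}&=\zeta_j^2+\frac{3\zeta_j^2-3\zeta_j+2}{\delta}\,,& Q_{kl}&=Q_{1j}-Q_{jj}+\frac9{\delta^2}\,. \label{Qs}
\end{align}
Since $Q_{11}=2\sum_jQ_{1j}$ and $18/\delta^2=\sum_jQ_{jj}-Q_{11}$, only six quadratic forms occur:
\be
Q=\sum_j\Big[Q_{1j}\,q_j+\tfrac12Q_{jj}(\beta_k^2+\beta_l^2-\beta_j^2)\Big]\,,\qquad q_j=2x_1^2+\{x_j,x_1-\beta_j\}\,. \label{Qsix}
\ee
Here the braces denote the anticommutator.

\section{The linear relations}\label{sec:lin}

Let $\Phi$ be the $3\times3$ matrix whose columns are the vectors $(e_0,e_2,e_1)$ of the three intervals. Its part of weight zero is invertible \cite{RT}. At that weight $e_0$ solves
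\be
\Big[\theta^2-\frac\kappa4\big(\theta+\tfrac13\big)\big(\theta+\tfrac23\big)\Big]\varpi=0\,. \label{hyp}
\ee
Let $\varpi_1=(u+3)I_0/3$ be the solution of the physical interval. We normalize a second solution $\varpi_2$ so that
\be
P=\begin{pmatrix}\varpi_1&\varpi_2&0\\(3\theta+1)\varpi_1&(3\theta+1)\varpi_2&0\\0&0&1\end{pmatrix}
\ee
has determinant $2/\delta$. We call $\cF$ the field generated by its entries over $\C(W)$.

Let $\rho$ be the reversal of words, and put $f^\dagger=(-1)^{n-1}\rho(f)$ for $f\in A_n$. For a two-component column $h$ and a traceless $2\times2$ matrix $Y$ we define the block matrices
\be
N(h,f)=\begin{pmatrix}0&Jh\,f^\dagger S\\ f\,h^{\sf T}&0\end{pmatrix},\qquad
N'(Y,f)=\begin{pmatrix}Yf&0\\0&0\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\ee
With $\vec\varpi=(\varpi_1,\varpi_2)^{\sf T}$, Eq.~\eqref{sys} becomes
\be
3\theta(P^{-1}\Phi)=\Big[{\rm diag}(T,T,T')+2N(\vec\varpi,Z)+\frac\delta2N'(J\vec\varpi\vec\varpi^{\sf T},Q)\Big]P^{-1}\Phi\,. \label{can}
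\ee

By \eqref{omega}, $T=3\sum_{\mu<\nu}\omega_{\mu\nu}\tau_{\mu\nu}$ and $T'=3\sum_{\mu<\nu}\omega_{\mu\nu}\tau'_{\mu\nu}$, with the constant operators
\be
\tau'_{1j}=t_{1j}+\tfrac13S\,,\quad \tau'_{kl}=t_{kl}\,,\quad \tau_{1j}=\tau'_{1j}-\tfrac12\beta_j\,,\quad \tau_{kl}=\tau'_{kl}+\tfrac12\beta_j\,.
\ee
We write ${\bf T}_{\mu\nu}={\rm diag}(\tau_{\mu\nu},\tau_{\mu\nu},\tau'_{\mu\nu})$. The six forms $d\ln(b_\mu-b_\nu)$ are linearly independent, as one sees from their poles at $W=0,\pm1,\pm3,\pm i\sqrt3$.

Eq.~\eqref{can} is thus a sum of constant operators multiplied by the kernels
\be
\frac{dW}{W-c}\,;\qquad \varpi_a\,\varphi\,\frac{d\kappa}\kappa\,,\ \ \varphi\in\{1,\zeta_2,\zeta_3\}\,;\qquad
\varpi_a\varpi_{a'}\,\varphi\,\frac{d\kappa}{\kappa}\,,\ \ \varphi\in\{\delta Q_{1j},\delta Q_{jj}\}\,, \label{ker}
\ee
with $1\le a\le a'\le2$. As a check, keep only the letter $x_1$. The elliptic kernels built from $\varpi_1$ are then proportional to $(u-9)I_0\,du/(u-1)$ and $(u-9)(u+3)I_0^2\,du/(u-1)$. These are the kernels found in \cite{RT} for $\EI_1[\ln b]$ and $\EI_0[\ln^2b]$.

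Any given relation over $\cK$ involves finitely many points $c$. We fix such a finite set, containing the seven points above, and a base point $W_0$ outside it. Appendix~\ref{app:ker} shows that no non-trivial constant combination of the kernels \eqref{ker} is the differential of an element of $\cF$. By the theorem of \cite{DDMS}, this condition implies that their iterated integrals are linearly independent over $\cF$.

We now separate the ordinary polylogarithms. Attach a free letter to each kernel, and let $\cZ$ be the generating series of all the iterated integrals from $W_0$. Write $\cZ=\cZ_0\cZ'$, where $\cZ_0$ is the series in the logarithmic letters $y_c$ alone. The equation for $\cZ'$ contains only the elements $\cZ_0^{-1}y\,\cZ_0$ with $y$ an elliptic letter. Thus $\cZ'=\sum_w I'_w\,w$, where $w$ runs over the words in the commutators
\be
[y_{c_1},[y_{c_2},\dots[y_{c_r},y]\dots]]\,,\qquad r\ge0\,. \label{comm}
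\ee
By Lazard's elimination theorem \cite{Reu}, the products of a word in the $y_c$ with a word $w$ form a basis of the free algebra. The products of a coefficient of $\cZ_0$ with a coefficient $I'_w$ are therefore independent over $\cF$. It follows that the $I'_w$ are independent over the composite field $\cK\cF$. Similarly, the five non-zero entries of $P$, which are independent over $\C(W)$, remain so over $\cK$.

Replace each letter by its operator in \eqref{can}. Then $\cZ_0$ becomes an operator $V$ with coefficients in $\cK$, which commutes with $P$. The commutators \eqref{comm} become matrices over $A$, and $\cZ'$ becomes a matrix $\Psi=\sum I'_wN_w$. We obtain
\be
\Phi=V\,P\,\Psi\,\Phi_0\,, \label{sol}
\ee
with $\Phi_0$ a constant invertible matrix of series. Since $V-1$ raises the degree, the coefficients of $P\Psi$ of degree at most $n$ span $\cE_n$. This is the change of basis announced in (A).

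By the independence just shown, a $\cK$-linear form vanishes on $P\Psi$ if and only if it vanishes on all the products $EN_w$, with $E$ a constant block-diagonal matrix. The algebra spanned by the $N_w$ is stable under conjugation by ${\rm diag}({\rm SL}_2,1)$, and this group spans the matrices $E$. Hence the $EN_w$ span an algebra $\cA$. It is generated by the matrices $E$ and by the images of \eqref{comm}.

To compute $\cA$, let $\partial_\mu$ be the derivation with $x_\mu\mapsto[S,x_\mu]$ which kills the other letters, and put
\be
\Delta_j=D_{1j}+D_{kl}+\tfrac13\ad S\,,\qquad \nabla_j=\partial_j-\tfrac13\ad S\,,\qquad p_jf=x_jf+\nabla_jf\,. \label{ops}
\ee
Evaluating on the letters, one finds $D_{1j}-D_{kl}+\ad(S/3-\beta_j)=\nabla_k+\nabla_l$. Moreover the $\tau'_{\mu\nu}$ commute with $S$, and $\rho$ anticommutes with all these derivations. Therefore
\begin{align}
[{\bf T}_{1j}+{\bf T}_{kl},N(h,f)]&=N(h,\Delta_jf)\,,& [{\bf T}_{1j}-{\bf T}_{kl},N(h,f)]&=N(h,(p_k+p_l)f)\,,\nonumber\\
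[{\bf T}_{1j}+{\bf T}_{kl},N'(Y,f)]&=N'(Y,\Delta_jf)\,,& [{\bf T}_{1j}-{\bf T}_{kl},N'(Y,f)]&=N'(Y,(\nabla_k+\nabla_l)f)\,. \label{act}
\end{align}

This leads to three graded subspaces of $A$:
\begin{itemize}
\item $\Lambda$ is spanned by $x_1$, the $x_j-x_k$, and their images under products of the $\Delta_j$ and $p_j$;
\item $B$ is the algebra with unit generated by $\rho(\Lambda)S\Lambda$, by the $q_j$ and $\beta_j^2$, and by the images of these six forms under products of the $\Delta_j$ and $\nabla_j$;
\item $M=\Lambda B$.
\end{itemize}
The matrices $E$ separate the blocks, and $\rho(B)=B$. Multiplying out, we find
\be
\cA=\begin{pmatrix}B&B&\rho(M)S\\ B&B&\rho(M)S\\ M&M&\C+M\rho(M)S\end{pmatrix}. \label{alg}
\ee
{\it The $\cK$-linear relations among the coefficients of $P\Psi$ are exactly the linear forms which vanish on $\cA$.} This is (A). As $\cA$ is graded, it gives $\dim_\cK\cE_n/\cE_{n-1}=\dim\cA_n$. Note also that $\cA$ is stable under commutation with the ${\bf T}_{\mu\nu}$, so $M$ is stable under $\Delta_j$ and $p_j$.

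The physical column of $\Phi_0$ begins with $(1,0,0)^{\sf T}$, because $\EI_1[1]=0$. Modulo $\cE_{n-1}$, Eq.~\eqref{sol} then gives for $g\in\cG_n$
\be
\EI_0[g]\equiv\langle g,(P\Psi)_{11}\rangle\,,\qquad \EI_1[g]\equiv\langle g,(P\Psi)_{31}\rangle\,. \label{top}
\ee
Consequently
\be
\EI_0[g]\ \mbox{is reducible}\iff\langle g,B_n\rangle=0\,,\qquad
\EI_1[g]\ \mbox{is reducible}\iff\langle g,M_n\rangle=0\,. \label{crit}
\ee

\section{The integrals of the third kind}\label{sec:third}

For $f\in A$, let $\bar f(\alpha,\epsilon)$ be the commutative polynomial obtained by setting $x_1=\alpha$ and $x_2=x_3=x_4=\epsilon$. Let $\cI$ be the kernel of this substitution. We shall prove that
\be
M=\big\{f\in A:\ \bar f(0,\epsilon)=0\,,\ \ 2\bar f(\epsilon,\epsilon)+\bar f(-2\epsilon,\epsilon)=0\big\}\,. \label{M}
\ee
The shuffle product gives $\langle(\alpha\ell_1+\epsilon\lambda)^n,f\rangle=n!\,\bar f(\alpha,\epsilon)$ for $f\in A_n$, so \eqref{M} and \eqref{crit} imply (B). Testing on $x_1^n$ and $x_2^n$ shows that the two conditions are independent for $n\ge2$.

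Let $\cO$ be the algebra of operators generated by $1$, the $\Delta_j$ and the $p_j$. Let $M^{(0)}$ be the smallest subspace which contains
\be
x_1\,,\qquad x_j-x_k\,,\qquad x_1^2Sx_1 \label{M0}
\ee
and is stable under $\cO$ and under right multiplication by $q_2$. Clearly $M^{(0)}\subset M$. We prove \eqref{M} for both spaces, since $M^{(0)}$ will be needed in Section~\ref{sec:alg}. The main step is to show that $\cI\subset M^{(0)}$.

Let $U$ be the subalgebra with unit generated by $x_2,x_3,x_4$ and by all the Lie polynomials of degree at least two, and let $U'=U\cap\cI$. By the Poincar\'e--Birkhoff--Witt theorem,
\be
A=\bigoplus_{n\ge0}S^nU\,,\qquad \cI=\bigoplus_{n\ge0}S^nU'\,. \label{dec}
\ee
The second formula holds because $\bar S=\alpha+3\epsilon$, while $U$ is mapped to $\C[\epsilon]$. The operators of $\cO$ preserve $U$ and commute with left multiplication by $S$. After the substitution, $\Delta_j$ acts as zero and $p_j$ as multiplication by $\epsilon$. With $z=(x_2+x_3+x_4)/3$, we prove in Appendix~\ref{app:gen} that
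\be
U=\cO\cdot1\,,\qquad U'=\cO\cdot{\rm span}\{x_j-x_k,\ \Delta_jz\}\,. \label{gen}
\ee
We now show $S^nU'\subset M^{(0)}$ by induction on $n$.

For $n=0$ this follows from \eqref{gen}, since $\Delta_jS=0$ gives $\Delta_jx_1=-3\Delta_jz$.

For $n=1$ and for $n\ge3$, one of the elements $x_1q_2^r$ or $x_1^2Sx_1q_2^r$ has degree $n$. Its decomposition is $2^rS^n+\sum_{s<n}S^sf_s$ with $f_s\in U$. By \eqref{gen}, any $f\in U'$ equals $O\cdot1$ for some $O\in\cO$. After the substitution $O$ acts as multiplication by $\bar f=0$, so it maps $U$ into $U'$. Applying $O$ to our element and using the induction hypothesis, we get $S^nf\in M^{(0)}$.

For $n=2$, consider first $(x_j-x_k)q_2$. It lies in $\cI$, and its highest component is $2S^2(x_j-x_k)$. Hence $S^2(x_j-x_k)\in M^{(0)}$. Next,
\be
\bar q_2=2(\alpha-\epsilon)(\alpha+2\epsilon)\,,\qquad \overline{x_1q_2}=2\bar S^3-16\,\epsilon\,\bar S^2+O(\epsilon^2)\,.
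\ee
Thus $x_1q_2=2S^3+S^2f_2+Sf_1+f_0$, where $f_2$ is $-16z$ plus a combination of the $x_j-x_k$. The derivation $\Delta_j$ kills $S^3$ and maps $f_1,f_0$ into $U'$. Applying it gives $S^2\Delta_jz\in M^{(0)}$, and \eqref{gen} then gives $S^2U'\subset M^{(0)}$. This completes the induction.

It remains to compute the images of $M^{(0)}$ and $M$ in $\C[\alpha,\epsilon]$. Let
\be
\mathcal R=\C[\epsilon]+(\alpha-\epsilon)(\alpha+2\epsilon)\,\C[\alpha,\epsilon]
\ee
be the ring of polynomials which take the same value at $\alpha=\epsilon$ and at $\alpha=-2\epsilon$. It contains $\bar q_j$, $\bar\beta_j^2$ and
\be
\alpha^2\bar S=4\epsilon^3+(\alpha-\epsilon)(\alpha+2\epsilon)^2\,. \label{cubic}
\ee
As $\bar\Lambda=\alpha\,\C[\epsilon]$, we get $\bar B\subset\mathcal R$ and $\bar M\subset\alpha\mathcal R$. Conversely, $\C[\alpha,\epsilon]$ is generated by $1$ and $\alpha+2\epsilon$ as a module over $\C[\epsilon,\bar q_2]$. By \eqref{cubic}, $\mathcal R$ is then generated by $1$ and $\alpha^2\bar S$, so the image of $M^{(0)}$ contains $\alpha\mathcal R$. Therefore $M^{(0)}=M$ is the inverse image of $\alpha\mathcal R$, which is \eqref{M}.

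\subsection{The two families of identities}

The two reductions can be written in closed form. The derivation of \eqref{sys} applies, with $\Theta=0$ and commuting letters, to the integrand $b^\alpha(R_4/b)^\epsilon/\sqrt{R_4}$. Take the physical interval and $\epsilon$ small and positive.

For $\alpha=0$ one has $Z=0$. Then $e_1$ obeys a homogeneous equation which is regular at the threshold $\delta=0$. It vanishes there, and so vanishes identically.

For $\alpha\ne0$, the system for $(\kappa/4)^{-\bar S/3}(e_0,\delta e_2,e_1/\alpha)$ depends on $\alpha$ only through $\bar q_j$ and $\alpha^2\bar S$. It is therefore the same for $\alpha=\epsilon$ and $\alpha=-2\epsilon$. It has a simple pole at $\delta=0$, with exponents $0,0,\epsilon$. The physical interval shrinks there to $b=1$, so it gives the solution of exponent $\epsilon$, with a leading coefficient independent of $\alpha$. The two solutions thus coincide.

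In the variables of the Introduction, with $\chi=(u-1)^2/b^3$, we have found
\be
\EI_1[(R_4/b)^\epsilon]=0\,,\qquad 2\,\EI_1[R_4^\epsilon]+\EI_1[(\chi R_4)^\epsilon]=0\,,\qquad \EI_0[R_4^\epsilon]=\EI_0[(\chi R_4)^\epsilon]\,. \label{ids}
\ee
The first order of the last identity is \eqref{RTid}. We do not claim that these formulas are new as hypergeometric transformations. The content of (B) is that the first two account for every reduction of $\EI_1$, at every weight.

\section{The integrals of the first kind}\label{sec:first}

By \eqref{crit}, $r_n=4^n-\dim B_n$. Eq.~\eqref{M} shows that $\rho(M)=M$, and so $B\supset MSM$.

For the upper bound in \eqref{bounds} we use the ordered alphabet $S<x_1<x_2-x_3<x_3-x_4$. Words of equal length are ordered lexicographically, and the largest word of a polynomial is its leading word. The two smallest words of length $n\ge2$ are $S^n$ and $S^{n-1}x_1$. At $\epsilon=1$, the two linear forms in \eqref{M} take on them the values $(3^n,\,2\cdot4^n+1)$ and $(0,\,2\cdot4^{n-1}-2)$. Hence these words span $A_n/M_n$. Similarly, $S$ spans $A_1/M_1$. Every word is therefore the leading word of an element of $M$, except for
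\be
S^r\quad(r\ge0)\,,\qquad S^rx_1\quad(r\ge1)\,. \label{exc}
\ee
If neither $w$ nor $w'$ is of the form \eqref{exc}, then $wSw'$ is the leading word of an element of $MSM$.

In any other word, each letter $S$ has a word \eqref{exc} as its whole prefix or as its whole suffix. Suppose that a suffix $S^rx_1$ with $r\ge1$ occurs. The last $S$ then has the suffix $x_1$, so its prefix must be a power of $S$, and the word is $S^{n-1}x_1$. In all cases, therefore, the word is a product of three parts: first $S^r$ or $S^{r+1}x_1S$ with $r\ge0$, then a word without $S$, and finally a power of $S$. Counting these words gives
\be
4^n-\dim(MSM)_n\;\le\;[t^n]\,\frac{1+t^3}{(1-t)^2(1-3t)}\;\le\;3^n\,\frac{1+t^3}{(1-t)^2}\bigg|_{t=1/3}=\frac73\,3^n\,. \label{MSM}
\ee

For the lower bound we pass to the quotient of $A$ by the ideal $(S)$, which has dimension $3^n$ in degree $n$. There $\rho(\Lambda)S\Lambda$ and the images of the $\nabla_j$ vanish, and one checks that
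\be
q_j\equiv2\beta_j^2\,,\qquad \Delta_2+\Delta_3+\Delta_4=0\,,\qquad \Delta_j\beta_j\equiv0\,,\qquad \Delta_k\beta_j\equiv[\beta_k,\beta_l]\,. \label{modS}
\ee
The image of $B$ is thus generated by three elements of degree two and by at most $3\cdot2^{n-3}$ elements in each degree $n\ge3$. The generating function of these numbers is $3t^2+3t^3/(1-2t)$, which is smaller than $1$ at $t=0.37$. By induction on $n$, the number of products of generators with total degree $n$ is at most $0.37^{-n}<2.71^n$. This proves \eqref{bounds}.

\subsection{The lowest weights}

Since $B_1=0$, we recover $r_1=4$. The space $B_2$ has the basis $q_j,\beta_j^2$, so that $r_2=10$. The ten reducible integrands are the six dilogarithmic combinations
\be
G(b_\mu,b_\nu;b)-G(b_\nu,b_\mu;b)
\ee
and the four products\footnote{In the weight-two formulas of \cite{RT}, the integral terms for $\ell_1^2$ and for $2\ell_1\lambda$ agree up to an overall sign, which appears to be a misprint. The sign given here also follows from the second order of the last identity in \eqref{ids}.}
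\be
\ell_1^2-2\ell_1\lambda\,,\qquad (\ell_1-\ell_j)^2-(\ell_k-\ell_l)^2\,.
\ee
The first two rows of $\Psi$ have no terms of degree one. By \eqref{sol}, these ten integrals are therefore combinations of $\varpi_1$ and $\varpi_2$ alone, with polylogarithmic coefficients. On the other hand $\langle\ell_1^2,q_j\rangle\ne0$, which proves that the integral left over in \cite{RT} for $\ln^2b$ cannot be removed. The value $r_3=40$ is derived in Appendix~\ref{app:three}.

\section{Algebraic independence}\label{sec:alg}

Let $\fn$ be the Lie algebra generated by the images of the commutators \eqref{comm}. We first show that
\be
N(h,f)\in\fn\qquad\mbox{for all }h\in\C^2,\ f\in M\,. \label{inn}
\ee
The space of those $f$ for which this holds contains $x_1$ and the $x_j-x_k$. It is stable under $\cO$ by \eqref{act}. It is stable under right multiplication by $q_2$, because $[N(h,f),N'(Y,q_2)]=N(Y^{\sf T}h,fq_2)$. For the standard basis $h_1,h_2$ of $\C^2$ one has
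\be
[N(h_1,f),N(h_2,f')]={\rm diag}\big(f'^\dagger Sf,\ f^\dagger Sf',\ -(ff'^\dagger+f'f^\dagger)S\big)\,. \label{br}
\ee
Taking $f=f'=x_1$, the commutator of $N(h,x_1)$ with this matrix is $3N(h,x_1^2Sx_1)$. Our space therefore contains $M^{(0)}=M$, which proves \eqref{inn}.

We assign a {\it level} to a matrix entry of degree $d$. It is $d$ in the diagonal blocks, $d+\frac12$ in the lower left block, and $d-\frac12$ in the upper right block. Levels add under multiplication, and $\fn$ is graded by the level. The space $\cE_{n-1}$ is spanned by coefficients of $P\Psi$ of level at most $n-\frac12$.

The functions $I'_w$ are independent over $\cK\cF$ and multiply by the shuffle rule. Right multiplication of $\cZ'$ by a Lie element hence defines a derivation, over $\cK\cF$, of the field which they generate. So for each $\Xi\in\fn$ there is a derivation with $\Psi\mapsto\Psi\,\Xi$. If $\Xi$ has level $s$, this derivation kills the coefficients of $P\Psi$ of level less than $s$. It sends those of level $s$ to the corresponding coefficients of $P\,\Xi$.

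Take $g\in\cG_n$ and use \eqref{top}. For $\Xi=N(h_1,f)$ with $f\in M_n$, the level is $n+\frac12$, and
\be
\cE_{n-1}\mapsto0\,,\qquad \EI_0[g]\mapsto0\,,\qquad \EI_1[g]\mapsto\langle g,f\rangle\,.
\ee
For $\Xi$ equal to \eqref{br}, with $f,f'\in M$ and level $n$,
\be
\cE_{n-1}\mapsto0\,,\qquad \EI_0[g]\mapsto\varpi_1\,\langle g,f'^\dagger Sf\rangle\,.
\ee
The elements $f'^\dagger Sf$ span $(MSM)_n$.

Now choose integrands for $\EI_1$ which restrict to a basis of the dual of $M_n$, and integrands for $\EI_0$ which restrict to a basis of the dual of $(MSM)_n$. The matrix of the above derivations on these functions is block triangular and has full rank. By the Jacobian criterion, the functions are algebraically independent over the field generated by $\cE_{n-1}$. With \eqref{M} and \eqref{MSM}, this proves (D).

\section{Conclusions}\label{sec:conc}

The E-polylogarithms of all weights obey the single system \eqref{sys}. Its coefficients generate the algebra \eqref{alg}, whose annihilator is the complete set of their linear relations over the multiple polylogarithms. For the integrals of the third kind there are just two reductions at each weight $n\ge2$, and the remaining functions are algebraically independent. For those of the first kind, the number of reductions grows like $3^n$.

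Two questions remain open. First, Eq.~\eqref{crit} determines each $r_n$ by finite linear algebra over the rational numbers, but we have no closed formula for it, and we do not know whether $r_n/3^n$ converges. Second, statement (D) concerns the physical interval and leaves out $O(3^n)$ integrals of the first kind. When the three intervals are combined, bilinear relations of the type studied in \cite{DPSS} appear, and we have not determined the full ideal of polynomial relations.

\appendix

\section{The independence of the kernels}\label{app:ker}

Eq.~\eqref{hyp} is the Picard--Fuchs equation of a non-constant family of elliptic curves, and its Wronskian is rational. The differential Galois group of $\cF$ over $\C(W)$ is therefore ${\rm SL}_2(\C)$. It contains the monodromy, commutes with $d$, and acts algebraically on every finite-dimensional stable subspace of $\cF$ \cite{vdPS}.

The combinations of the kernels \eqref{ker} which are exact in $\cF$ form a finite-dimensional representation of ${\rm SL}_2$. So do their primitives. By complete reducibility, the primitives can be chosen equivariantly. The three families in \eqref{ker} belong to inequivalent representations and can be treated separately.

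An exact combination of the first family has an invariant, hence rational, primitive. It has no residues, and so it is zero.

Suppose that the second or the third family contains a non-trivial exact combination. By irreducibility, there is then a non-trivial combination $\varphi$ of the functions listed in \eqref{ker} such that $\varpi^d\varphi\,d\kappa/\kappa$ is exact for every solution $\varpi$, with $d=1$ or $d=2$ respectively. At each zero of $\kappa$ or $\delta$, Eq.~\eqref{hyp} has a holomorphic solution which does not vanish. For this solution the form is invariant under the local monodromy. Its primitive is then invariant too, so its residue is zero. We show that these conditions force all the coefficients of $\varphi$ to vanish.

The zeros of $\kappa$ are $W=\infty,1,-1$. There $d\kappa/\kappa$ has a simple pole, and $\zeta_j=-1$, $\zeta_k=\zeta_l=\frac12$ for $j=2,3,4$ respectively. The three vectors of values of $(1,\zeta_2,\zeta_3)$ are independent, which excludes $d=1$.

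For $d=2$, write $\varphi=\delta\sum_j(\gamma_jQ_{jj}+\gamma'_jQ_{1j})$. At each of $W=0,\pm3$ a different pair of roots $b_k,b_l$ tends to $1$. There $d\kappa/\kappa$ has a simple zero, and $\zeta_k,\zeta_l$ have simple poles with $\delta\zeta^2\to3$. By \eqref{Qs}, the form has at most a simple pole, with residue proportional to $\gamma_k+\gamma_l$. Hence all the $\gamma_j$ vanish. At the zeros of $\kappa$ one has $Q_{1j}=3$ and $Q_{1k}=Q_{1l}=-\frac34$. The three conditions $4\gamma'_j=\gamma'_k+\gamma'_l$ then give $\gamma'_j=0$.

\section{The generators of $U$ and $U'$}\label{app:gen}

We prove \eqref{gen}. The idea is to use a second copy of the free algebra, suggested by the familiar symmetry of the infinitesimal braid relations which exchanges the points $b$ and $\infty$.

The operators $o_\mu f=x_\mu f+\partial_\mu f$ commute with left multiplication by $S$. They satisfy $[D_{\mu\nu},o_\mu]=[o_\mu,o_\nu]$. Indeed, both sides are the sum of left multiplication by $[x_\mu,x_\nu]$ and of the derivation
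\be
x_\mu\mapsto[x_\mu,[S,x_\nu]]\,,\qquad x_\nu\mapsto[[S,x_\mu],x_\nu]\,,
\ee
which kills the other letters. Moreover $D_{\mu\nu}$ commutes with the other two operators $o$. Define a representation $\pi$ of $A$ on itself by
\be
\pi(x_1)f=o_1f-Sf\,,\qquad \pi(x_j)f=o_jf-\tfrac13Sf\,.
\ee
Since $\sum\partial_\mu=\ad S$, we obtain
\be
\pi(S)f=-fS\,,\qquad \pi\big(x_j-\tfrac13S\big)=p_j\,,\qquad [\Delta_j,\pi(f)]=\pi(\Delta_jf)\,. \label{pi}
\ee

The map $f\mapsto\pi(f)1$ is bijective. To see this, write words in the alphabet $S,x_2,x_3,x_4$ as $w_0Sw_1\cdots Sw_r$, with blocks $w_i$ free of $S$. Give priority to words with fewer letters $S$, and then to those with lexicographically larger $(|w_r|,\dots,|w_0|)$. We have $\nabla_jS=Sx_j-x_jS$, while $\nabla_j$ applied to any other letter produces a new $S$. The leading effect of $p_j$ is therefore to replace $w_r$ by $x_jw_r$. The effect of $-\pi(S)$ is to open a new empty block. Both operations respect the priority. Every word is thus the leading word of exactly one product of these four operators applied to $1$, and the map is triangular.

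Let $\fe'$ be the Lie algebra spanned by the $x_j-x_k$ and by all the Lie polynomials of degree at least two, and let $\fe=\fe'\oplus\C x_1$. As an ideal of the free Lie algebra, $\fe'$ is generated by $d_j=x_j-z$ and $c=[x_1,z]$. Hence $\fe'/[\fe',\fe']$ is spanned by the images of these elements under polynomials in the commuting operators ${\sf a}=\ad x_1$ and ${\sf z}=\ad z$. On this quotient the $\Delta_j$ commute with ${\sf a}$ and ${\sf z}$, because $\Delta_jx_1=-3\Delta_jz={\sf a}d_j$ lies in $\fe'$. From \eqref{ops} one computes
\be
\Delta_jd_j\equiv-\tfrac23c+\big({\sf z}-\tfrac13{\sf a}\big)d_j\,,\qquad \Delta_jc\equiv-\big({\sf z}+\tfrac13{\sf a}\big){\sf a}\,d_j\,.
\ee
Now divide also by the images of the $\Delta_j$. Summing the first relation over $j$ gives $c\equiv0$. It then gives $3{\sf z}d_j\equiv{\sf a}d_j$, and the second relation gives ${\sf a}^2d_j\equiv0$. Only $d_j$ and ${\sf a}d_j$ survive. By induction on the degree, $\fe'$ is generated by $d_j$ and $[x_1,d_j]$ under brackets and the $\Delta_j$.

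It follows that $\fe$ is generated in the same way by its elements of degree one, which are spanned by the $x_j-S/3$. By \eqref{pi}, $\pi$ maps the enveloping algebra $\mathcal U(\fe)$ into $\cO$. Now $A=\bigoplus\mathcal U(\fe)S^n$, and $\pi(fS^n)1=(-S)^n\pi(f)1$. Comparison with \eqref{dec} gives $\pi(\mathcal U(\fe))1=U$. This is the first half of \eqref{gen}.

For the second half, write $\mathcal U(\fe)=\C[x_1]\oplus\mathcal U(\fe)\fe'$. After the commutative substitution, $\pi(x_1)$ acts as $-3\epsilon$ and $\pi(\fe')$ as zero. Hence $U'=\pi(\mathcal U(\fe)\fe')1$. Since $\Delta_j1=0$, the generators found for $\fe'$ show that $U'$ is generated under $\cO$ by its elements of degree one and two. Those of degree one are spanned by the $x_j-x_k$.

In degree two, $U$ is spanned by the nine products of two letters $x_j$ and by the three $[S,x_j]$. Work modulo the right-hand side of the second equation in \eqref{gen}. Then $\Delta_jx_k=[x_k,x_l]+\frac13[S,x_k]$ vanishes. Exchanging $k$ and $l$ and adding gives $[S,x_k+x_l]\equiv0$. Thus all the $[S,x_j]$ vanish, and with them all the $[x_k,x_l]$. Finally $p_j(x_j-x_k)\equiv0$ gives $x_j^2\equiv x_jx_k$. The quotient has dimension at most one, so the whole of $U'_2$ has been reached.

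\section{The relations at weight three}\label{app:three}

The space $B_3$ is spanned by $M_1SM_1$ and by the images of $B_2$ under the $\Delta_j$ and $\nabla_j$. These images are odd under $\rho$. The even part of $B_3$ therefore comes from $M_1SM_1$ alone and has dimension $6$. By \eqref{modS}, the odd part is spanned modulo $(S)$ by the three elements $\{\beta_j,[\beta_k,\beta_l]\}$, which are independent. We show that $B_3$ contains all the odd elements of degree three of the ideal $(S)$, a space of dimension $24-9=15$. This gives $\dim B_3=24$ and $r_3=40$.

The elements $n_j=x_j-S/3$ are a basis of $M_1$. Write a linear form as $y=y^\circ+y_SS$ with $y^\circ\in M_1$, and put $\lfloor f\rfloor=Sf-\rho(f)S$. Modulo $M_1SM_1$, the space in question is spanned by the twelve elements $\lfloor n_j^2\rfloor$, $\lfloor n_jn_k\rfloor$ and $s_j=\lfloor Sn_j\rfloor$. For linear forms $f$ and $y$,
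\be
\{[S,f],y\}\equiv\lfloor f^\circ y^\circ+y_S\,Sf^\circ\rfloor\,.
\ee
The $\nabla_j$ span the same space as $\partial_1$ and the $\partial_j-\partial_k$. Put $m_j=\lfloor n_j^2\rfloor+s_j/3$, and work modulo $B_3$. The element $(\partial_k-\partial_j)\beta_j^2$ gives $\lfloor n_kn_l\rfloor\equiv-m_k-s_k/3$. With this substitution,
\begin{align}
(\partial_k-\partial_l)q_j&\equiv m_k-m_l\,,\qquad (\partial_j-\partial_k)q_j\equiv3m_j+s_j-m_k\,,\nonumber\\
\partial_1q_j&\equiv-2m_j-(m_2+m_3+m_4)-2(s_2+s_3+s_4)\,.
\end{align}
All three left-hand sides lie in $B_3$. The first relation makes all the $m_j$ equal to one element $m$, the second gives $s_j\equiv-2m$, and the third gives $7m\equiv0$. Hence all twelve elements lie in $B_3$.

\end{document}
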